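\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bb}{\mathbb}
\newcommand{\bs}{\boldsymbol}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\epsilon}
\newcommand{\ELBO}{\operatorname{ELBO}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\T}{{\mathrm T}}
\newcommand{\post}{(\,\cdot\,|\bs x,\bs y)}

\title{Oracle inequalities for variational Gaussian process regression\\ under arbitrary random design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hyperparameters of a sparse Gaussian process are usually chosen by maximising the evidence lower bound. We prove finite-sample $L^2$ oracle inequalities for this procedure, valid for every design distribution and every square-integrable regression function. They strengthen the contraction theorem of Nieman and Szab\'o and need no conditions on eigenfunctions. If the number of inducing variables is selected as well, it suffices that the priors are dominated by one bounded kernel whose variance can be reduced to $O(1/\log m)$ by $m$ inducing variables. We show that this condition on the dominating kernel is also necessary. As applications we extend minimax adaptation from smoothness $\beta>d+2\gamma$ to the sharp threshold $\beta>\gamma$, where $\gamma$ is the growth exponent of the basis, and we prove adaptation for Mat\'ern priors with jointly optimised kernel, noise variance and inducing points.
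\end{abstract}

\section{Introduction}

Exact Gaussian process (GP) regression becomes too expensive when the sample is large. The inducing variable method of Titsias \cite{titsias} replaces the posterior by the maximiser of the evidence lower bound (ELBO) over a tractable class. In practice the same objective also selects the kernel, the noise variance and the inducing variables. These choices determine the contraction rate, so one would like to know when the ELBO makes them well.

Nieman and Szab\'o \cite{ns} proved that the tuned variational posterior contracts in $L^2$ at the rate of the best prior in a finite family. Besides conditions on the hyper-prior and the variational class, they assume a growth bound on the eigenfunctions, supremum norm bounds on the spectral tails of the truth and of the priors, and regularity of the small ball probabilities. For inducing variable methods they obtain adaptation to smoothness $\beta>d+2\gamma$, when the $j$th eigenfunction is bounded by a multiple of $j^{\gamma/d}$. In this paper we determine how much of this is needed. The conditions on eigenfunctions and tails can be replaced by one requirement on the priors that involves neither the design nor the truth. A spectral regularity condition cannot be dispensed with for the exact empirical and hierarchical Bayes posteriors. It becomes unnecessary for the sparse method once the number of inducing variables is penalised.

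\paragraph{Related literature.}
General contraction theory for variational posteriors is developed in \cite{alquier,zhanggao,ray}, and adaptive procedures in \cite{ohnlin,ohn26}. The oracle approach of \cite{ns} builds on \cite{rousseau}. For approximations of a fixed GP under random design, rates in Hellinger distance are given in \cite{nsz,kassi}. The passage to the $L^2$ norm required smoothness above $d/2$ in \cite{vdv}. Rosa \cite{rosa} removed this restriction for exact posteriors. That paper treats a fixed Sobolev-type GP with bounded truth, under eigenvalue and embedding assumptions, and random series priors, including hierarchical ones, under bounds on the basis. It allows some non-Gaussian priors and errors, which we do not consider. For ridge regression with one fixed bounded kernel, design-free bounds in expectation are known \cite{mourtada}. To handle data-driven kernels and general variational classes we need a bound that is uniform over the function space. It rests on a relative of the dimension-free form of Rudelson's inequality \cite{rudelson} due to van Handel \cite[Theorem 7.1]{vanhandel}. It is stated in terms of Kolmogorov widths, which are also used to study kernel ridge regression in \cite{takhanov}.

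\paragraph{Contributions.} Our results are as follows.
\begin{itemize}[label=--]
\item We compare the empirical and $L^2$ norms on a reproducing kernel Hilbert space, for every design. No logarithmic factor is lost when the GP has bounded sample paths (Theorem~\ref{t:norm}).
\item We prove oracle inequalities for hierarchical and variational posteriors (Theorems~\ref{t:hb} and~\ref{t:vb}), from which Theorems 1 and 2 of \cite{ns} follow (Section~\ref{s:compare}). The variational result covers continuous hyperparameters and unknown noise variance.
\item With a data-driven number of inducing variables, neither spectral regularity nor a Kullback-Leibler condition is needed (Theorem~\ref{t:sparse}). The constant in this inequality has the optimal dependence on the widths, and the exact posteriors can be polynomially worse (Theorem~\ref{t:sharp}).
\item We obtain adaptation for series priors down to the sharp smoothness threshold, and for Mat\'ern priors at every positive smoothness (Corollaries~\ref{c:poly} and~\ref{c:matern}).
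\end{itemize}

\paragraph{Organization of the paper.}
Section~\ref{s:model} describes the procedures, Section~\ref{s:oracle} contains the general theorems and Section~\ref{s:ex} the examples. The proofs are in the appendices.

\section{Model selection with the evidence lower bound}\label{s:model}

We observe
\[
y_i=f_0(x_i)+\varepsilon_i,\qquad i=1,\ldots,n,
\]
where the $x_i$ are i.i.d.\ from a distribution $G$ on a measurable space $\mc X$, the errors are i.i.d.\ centred Gaussian and independent of the design, and $f_0\in L^2(G)$. We choose units in which the error variance is $1$. The procedures are scale equivariant, so this does not presuppose that the variance is known. We write $\|\cdot\|$ for the norm of $L^2(G)$, $\|g\|_n^2=n^{-1}\sum_i g(x_i)^2$, $\bs g=(g(x_i))_{i\le n}$, and $|\cdot|$ for the Euclidean norm. The centred normal density with covariance $\Sigma$ is $\mc N_\Sigma$.

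A hyperparameter $\lambda\in\Lambda$ specifies a centred GP prior $\Pi_\lambda$ and a working noise variance $\sigma_\lambda^2\in[1/b,b]$, where $b\geq1$ is fixed. The kernel $k_\lambda$ is measurable, satisfies $\int k_\lambda(x,x)\,dG<\infty$, and has a separable reproducing kernel Hilbert space (RKHS) $\bb H_\lambda$ with norm $\|\cdot\|_\lambda$. Its eigenvalues on $L^2(G)$ are $\mu_1^\lambda\ge\mu_2^\lambda\ge\cdots$. We put $K_\lambda=(k_\lambda(x_i,x_j))_{i,j}$ and $\Sigma_\lambda=\sigma_\lambda^2I+K_\lambda$. Processes are taken jointly measurable, and data-driven choices measurable. For a distribution $Q$ of $f$,
\begin{equation}\label{e:elbo}
\begin{split}
\ELBO_\lambda(Q)&=\int\log\mc N_{\sigma_\lambda^2I}(\bs y-\bs f)\,dQ(f)-\KL(Q\|\Pi_\lambda)\\
&=\log\mc N_{\Sigma_\lambda}(\bs y)-\KL(Q\|\Pi_\lambda\post).
\end{split}
\end{equation}

Inducing variables are linear functionals of $f$, and their representers span a finite-dimensional subspace $U\subset\bb H_\lambda$. The class $\mc Q_\lambda^U$ consists of the laws under which these variables are Gaussian and $f$ has its prior conditional distribution given them. Let $P_U$ be the orthogonal projection onto $U$, and $K_\lambda^U$ the Gram matrix of the $P_Uk_\lambda(x_i,\cdot)$. By \cite{titsias},
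\begin{equation}\label{e:titsias}
\max_{Q\in\mc Q_\lambda^U}\ELBO_\lambda(Q)=\log\mc N_{\sigma_\lambda^2I+K_\lambda^U}(\bs y)-\frac{\tr(K_\lambda-K_\lambda^U)}{2\sigma_\lambda^2}.
\end{equation}
For $m$ \emph{population} or \emph{sample spectral features}, $U$ is spanned by the $m$ leading eigenvectors of the quadratic form $\|h\|^2$ or $\|h\|_n^2$ on $\bb H_\lambda$, respectively. Eigenvectors with eigenvalue zero are omitted.

To treat discrete and continuous hyperparameters together, we partition $\Lambda$ into countably many \emph{cells}, such that within each cell
\begin{equation}\label{e:cell}
\|k_\lambda-k_{\lambda'}\|_\infty\le n^{-2},\qquad|\sigma_\lambda^2-\sigma_{\lambda'}^2|\le n^{-1}.
\end{equation}
For countable $\Lambda$ we use singletons. Let $\pi$ be a positive probability mass function on the cells, write $\pi(\lambda)$ for the mass of the cell containing $\lambda$, and put
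\[
\pen(\lambda)=-\log\pi(\lambda),\qquad H_\pi=\log\sum_{\text{cells }c}\pi(c)^{1/4}.
\]
We assume $H_\pi<\infty$. With $N$ cells we have $0\le H_\pi\le\log N$.

Given variational classes $\mc Q_\lambda$, which may depend on the data, the variational posterior $\hat Q$ and the hyperparameter $\hat\lambda$ maximise
\begin{equation}\label{e:select}
\ELBO_\lambda(Q)-\pen(\lambda),\qquad\lambda\in\Lambda,\ Q\in\mc Q_\lambda.
\end{equation}
For the upper bounds it is enough to come within $1$ of the supremum. For uniform $\pi$ this is plain ELBO maximisation, and the cells play no role in the algorithm. If $\mc Q_\lambda$ contains all distributions, then $\hat Q$ is the empirical Bayes posterior. The definition in \cite{ns} projects the hierarchical posterior onto $\bigcup_\lambda\mc Q_\lambda$. It agrees with \eqref{e:select} for mutually singular priors, and we cover both versions.

\section{Oracle rates under arbitrary design}\label{s:oracle}

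In this section and in Appendices~\ref{a:general} and~\ref{a:tech}, $C$ denotes a constant that depends only on $b$. All other objects may depend on $n$. We measure the quality of $\lambda$ by
\begin{equation}\label{e:R}
\mc R_\lambda=1+\Gamma_\lambda+\min_{h\in\bb H_\lambda}\big\{n\|h-f_0\|^2+\|h\|_\lambda^2\big\}+n(\sigma_\lambda^2-1)^2,\qquad
\Gamma_\lambda=\sum_j\log(1+n\mu_j^\lambda).
\end{equation}
By Gaussian integration, the two middle terms add up to $-2\log\int e^{-n\|f-f_0\|^2/2}\,d\Pi_\lambda(f)$. The rate $\eps_n(\lambda)$ in \cite{ns} solves $\Pi_\lambda(\|f-f_0\|\le K\eps)=e^{-n\eps^2}$, for a constant $K$. Hence, when $\sigma_\lambda=1$,
\begin{equation}\label{e:Reps}
\mc R_\lambda\le1+(2+K^2)\,n\eps_n^2(\lambda).
\end{equation}
With the variational gap $\mc K_\lambda=\bb E\inf_{Q\in\mc Q_\lambda}\KL(Q\|\Pi_\lambda\post)$, the oracle quantities are
\[
\mc O_0=\inf_\lambda\{\mc R_\lambda+\pen(\lambda)\}+H_\pi,\qquad
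\mc O=\inf_\lambda\{\mc R_\lambda+\mc K_\lambda+\pen(\lambda)\}+H_\pi.
\]

\subsection{Comparison of norms}

For a bounded measurable kernel $k_*$ with separable RKHS $(\bb H_*,\|\cdot\|_*)$, define
\[
\kappa^2=\sup_xk_*(x,x),\qquad
w_m=\inf_{\dim U\le m}\sup_x\|(I-P_U)k_*(x,\cdot)\|_*,\qquad
\omega_n^2=\max_{1\le m\le n}w_m^2\log(m+1).
\]
Thus $w_m^2$ is the best uniform bound on the variance left after conditioning on $m$ inducing variables. None of these numbers involves $G$.

Suppose the GP $W$ with kernel $k_*$ has bounded sample paths. By Sudakov's inequality, the logarithm of the $\eps$-covering number of $\{k_*(x,\cdot)\}$ is at most $C(\bb E\sup_x W_x)^2/\eps^2$. Taking for $U$ the span of a net gives $\omega_n\le C\,\bb E\sup_xW_x$ for every $n$.

\begin{theorem}\label{t:norm}
For every $G$, $n$ and $t\ge1$, with probability at least $1-4e^{-t}$,
\[
\|h\|^2\le6\|h\|_n^2+C\,\frac{\omega_n^2+\kappa^2t}{n}\,\|h\|_*^2\qquad\text{for all }h\in\bb H_*.
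\]
\end{theorem}

The design enters our inequalities through one event. For $\rho\ge1$, let $\mc A_\rho$ be the event that, for all $\lambda,\lambda'\in\Lambda$, $h\in\bb H_\lambda$ and $h'\in\bb H_{\lambda'}$,
\begin{equation}\label{e:A}
n\|h-h'\|^2\vee\|h-h'\|_\infty^2\le\rho\big(n\|h-h'\|_n^2+\|h\|_\lambda^2+\|h'\|_{\lambda'}^2\big).
\end{equation}
We call $k_*$ an \emph{envelope} if $k_*-k_\lambda$ is positive semi-definite for every $\lambda$. Then $\|h\|_*\le\|h\|_\lambda$ and $\|h\|_\infty\le\kappa\|h\|_*$. So Theorem~\ref{t:norm} gives, for every $G$ and $\delta\in(0,1)$,
\begin{equation}\label{e:rho}
\bb P(\mc A_\rho)\ge1-\delta\qquad\text{for}\qquad\rho=C\big(1+\omega_n^2+\kappa^2\log(4/\delta)\big).
\end{equation}
For a fixed envelope with bounded sample paths, this $\rho$ is bounded in $n$.

\subsection{Hierarchical and variational posteriors}

We use the following spectral condition, with $A\ge1$ and $r\ge0$:
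\begin{equation}\label{e:reg}
\Gamma_\lambda\le A\Big(r+\sum_j\log_+\frac{n\mu_j^\lambda}{8\rho}\Big)\qquad\text{for all }\lambda\in\Lambda.
\end{equation}
It says that a fixed fraction of $\Gamma_\lambda$ comes from eigenvalues large enough to be detected in the data. For a single prior it holds trivially, with $A=1$ and $r=\Gamma_\lambda\le\mc O_0$.

\begin{theorem}\label{t:hb}
Let $\Lambda$ be countable, $\sigma_\lambda=1$ and $\Pi=\sum_\lambda\pi(\lambda)\Pi_\lambda$. Assume \eqref{e:reg} and let $\delta\in(0,1)$. With probability at least $\bb P(\mc A_\rho)-\delta$, every distribution $Q$ satisfies
\[
n\int\|f-f_0\|^2\,dQ(f)\le C\rho A\Big(\frac{\mc O_0+r}{\delta}+\KL(Q\|\Pi\post)\Big).
\]
On the same event, for all $\eps>0$,
\[
\Pi(\|f-f_0\|>\eps\,|\bs x,\bs y)\le\exp\Big(\frac{\mc O_0+r}{\delta}-\frac{n\eps^2}{C\rho A}\Big).
\]
\end{theorem}

\begin{theorem}\label{t:vb}
Assume \eqref{e:reg} and let $\delta\in(0,1)$. For any variational classes, with probability at least $\bb P(\mc A_\rho)-\delta$,
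\begin{equation}\label{e:main}
\int\|f-f_0\|^2\,d\hat Q(f)\le\frac{C\rho A}{\delta}\,\frac{\mc O+r}{n}\qquad\text{and}\qquad\pen(\hat\lambda)\le\frac{C\mc O}{\delta}.
\end{equation}
In the setting of Theorem~\ref{t:hb}, the first bound also holds for the minimiser of $\KL(Q\|\Pi\post)$ over $\bigcup_\lambda\mc Q_\lambda$.
\end{theorem}

Next we let the ELBO choose the number of inducing variables, at a price of one per variable. Both \eqref{e:reg} and the gap $\mc K_\lambda$ then disappear.

\begin{theorem}\label{t:sparse}
Let $\Lambda$ be countable with envelope $k_*$. Let $\mc Q_{\lambda,m}$ be the class with $m\ge0$ population spectral features, or the class with $m$ sample spectral features. Let $(\hat\lambda,\hat m,\hat Q)$ maximise $\ELBO_\lambda(Q)-\pen(\lambda)-m$ over $\lambda$, $m$ and $Q\in\mc Q_{\lambda,m}$. For every $G$, $f_0\in L^2(G)$, $n$ and $\delta\in(0,1)$, with probability at least $1-\delta$,
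\[
\int\|f-f_0\|^2\,d\hat Q(f)\le C_\delta\,(1+\kappa^2+\omega_n^2)\,\frac{\mc O_0}{n}\qquad\text{and}\qquad\hat m\le C_\delta\,\mc O_0,
\]
where $C_\delta$ depends only on $\delta$ and $b$.
\end{theorem}

One might hope to remove $\omega_n$ from Theorem~\ref{t:sparse}, or \eqref{e:reg} from Theorems~\ref{t:hb} and~\ref{t:vb}. Neither is possible. In the next theorem $\pi$ is uniform and $\sigma_\lambda=1$.

\begin{theorem}\label{t:sharp}
\begin{enumerate}[label=(\roman*)]
\item For every $k_*$ and $n$ with $\omega_n^2\ge64$, there exist $G$, $f_0$ and a finite family of rank-one priors with envelope $k_*$ such that, with probability at least $1/13$,
\[
\int\|f-f_0\|^2\,d\hat Q(f)\ge2^{-11}\,\omega_n^2\,\frac{\mc O_0}{n}.
\]
This holds both for the empirical Bayes posterior and for the procedure of Theorem~\ref{t:sparse}.
\item Let $G$ be uniform on $[0,1]$, $(\varphi_j)$ the real Fourier basis, $f_0=0$ and $J=\lfloor n/\log^2n\rfloor$. Consider the two kernels
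\[
k_1=1,\qquad k_2(x,x')=\frac1{n\sqrt J}\sum_{j\le J}\varphi_j(x)\varphi_j(x').
\]
The procedure of Theorem~\ref{t:sparse} contracts at the rate $(n^{-1}\log n)^{1/2}$. The mass that the empirical and hierarchical Bayes posteriors give to $\{\|f-f_0\|\le\frac12n^{-1/4}(\log n)^{-1/2}\}$ tends to zero in probability.
\end{enumerate}
\end{theorem}

Fix a bounded envelope and $\delta<1/13$. By Theorem~\ref{t:sparse} and part (i), the oracle inequality holds with one constant for all sample sizes, designs, truths and dominated families \emph{if and only if} $w_m^2=O(1/\log m)$. We make no optimality claim for the product $\rho A$ in \eqref{e:main}, or for the dependence on $\delta$.

\subsection{Relation to the earlier conditions}\label{s:compare}

The theorems of \cite{ns} concern finitely many priors with eigenbasis $(\varphi_j)$, and sequences $\delta_n\le\eps_{n,0}$ with $n\eps_{n,0}^2\to\infty$. Let $J=\lfloor(n/\log^2n)^{d/(d+2\gamma)}\rfloor$, and let $f^{>J}$ be the part of $f$ beyond the first $J$ basis functions. The assumptions there include
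\begin{gather}
\|\varphi_j\|_\infty\le C_\varphi j^{\gamma/d},\qquad\max_\lambda\Pi_\lambda(\|f^{>J}\|_\infty>\delta_n)\le e^{-n\eps_{n,0}^2},\label{e:old1}\\
-\log\Pi_\lambda(\|f\|\le\eps/2)\le-c_0\log\Pi_\lambda(\|f\|\le\eps)\qquad\text{for }\eps\le\eps_0.\label{e:old2}
\end{gather}
We take the basis to be common to the priors, as in their main formulation. We read $c_0\geq1$ and $\eps_0$ as independent of $\lambda$ and $n$. Theorem~\ref{t:sharp}(ii) shows that such uniformity is needed.

\begin{proposition}\label{p:old}
Under \eqref{e:old1} there is a constant $\rho$ with $\bb P(\mc A_\rho)\to1$. If \eqref{e:old2} also holds, then \eqref{e:reg} holds for large $n$, with $r=1$ and $A$ independent of $n$.
\end{proposition}

By \eqref{e:Reps}, the definition of $\eps_{n,0}$ in \cite{ns} and the assumptions there on the hyper-prior give $\mc O_0=o(n\eps_{n,0}^2)$. Their Kullback-Leibler condition gives $\mc O=o(n\eps_{n,0}^2)$. Letting $\delta\to0$ slowly in Theorems~\ref{t:hb} and~\ref{t:vb} therefore yields their Theorems 1 and 2. Their condition $\|f_0^{>J}\|_\infty\le\delta_n$ on the truth is not used.

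\section{Examples}\label{s:ex}

We say that $\hat Q$ contracts at the rate $\eps_n$ over a class $\mc F$ if $\sup_{f_0\in\mc F}\bb E\,\hat Q(\|f-f_0\|\ge M_n\eps_n)\to0$ for every $M_n\to\infty$.

\subsection{Polynomially decaying eigenvalues -- the sharp smoothness range}

Let $(\varphi_j)$ be an orthonormal basis of $L^2(G)$ such that, for some $\gamma\geq0$,
\begin{equation}\label{e:christoffel}
\sup_x\sum_{j\le J}\varphi_j(x)^2\lesssim J^{1+2\gamma/d}.
\end{equation}
This is weaker than $\|\varphi_j\|_\infty\lesssim j^{\gamma/d}$. For instance, both the Fourier and the Haar basis satisfy it with $\gamma=0$. Put $\mc S^\beta(L)=\{g:\sum_jj^{2\beta/d}\langle g,\varphi_j\rangle^2\le L^2\}$.

We use the procedure of \cite{ns} unchanged. The kernel is $k_\alpha(x,x')=\sum_j\mu_j^\alpha\varphi_j(x)\varphi_j(x')$, with non-increasing $\mu_j^\alpha\asymp j^{-1-2\alpha/d}$ uniformly in $\alpha$, and $\sigma_\alpha=1$. The hyper-prior is uniform on $\{\beta^-+l/\log n:l=0,1,\ldots\}\cap[\beta^-,\beta^+]$. The variational class has $\lceil n^{d/(d+2\alpha)}\rceil$ population or sample spectral features.

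\begin{corollary}\label{c:poly}
Let $\gamma<\beta^-\le\beta\le\beta^+$. The variational, empirical Bayes and hierarchical posteriors contract at the rate $n^{-\beta/(d+2\beta)}$ over $\mc S^\beta(L)$.

Conversely, let $0<\beta<\gamma$ and let $G$ be uniform on $[0,1]^d$. There is a basis with $\|\varphi_j\|_\infty\lesssim j^{\gamma/d}$ for which no procedure contracts at this rate over $\mc S^\beta(L)$.
\end{corollary}

Corollary 3 of \cite{ns} requires $\beta^->d+2\gamma$. For the Fourier basis the threshold thus drops from $d$ to $0$. We do not treat the endpoint $\beta=\gamma$.

\subsection{Mat\'ern kernels -- tuning the kernel, the noise and the inducing points}

Let $G$ have a bounded Lebesgue density on $[0,1]^d$. No lower bound on the density is assumed. Consider
\[
k_{\alpha,a,\tau}(x,x')=a\int_{\bb R^d}e^{i\xi\cdot(x-x')}(\tau^{-2}+|\xi|^2)^{-\alpha-d/2}\,d\xi.
\]
The parameter $(\alpha,a,\tau,\sigma^2)$ ranges over a compact box in $(0,\infty)^4$, whose last side contains the true noise variance. We maximise $\ELBO-m$ jointly over this box, over $m$, and over the locations of the inducing variables $f(z_1),\ldots,f(z_m)$.

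\begin{corollary}\label{c:matern}
Let $\beta>0$ belong to the range of $\alpha$. Then $\hat Q$ contracts at the rate $n^{-\beta/(d+2\beta)}$ over the Sobolev ball $\{f_0:\|f_0\|_{H^\beta(\bb R^d)}\le L\}$, and $\hat m=O_{\bb P}(n^{d/(d+2\beta)})$.
\end{corollary}

For $\beta\le d/2$ this ball contains unbounded functions.

\appendix

\section{Proof of the general theorems}\label{a:general}

\subsection{Proof of Theorem~\ref{t:norm}}

We may assume $\kappa>0$. Put $a=C_1(\omega_n^2+\kappa^2t)$, with a large universal constant $C_1$.

\paragraph{Decay of the leverage scores.}
Fix the points $x_1,\ldots,x_n$. Write $\psi_i=k_*(x_i,\cdot)$, $S=\sum_i\psi_i\otimes\psi_i$ and $\zeta_i=(aI+S)^{-1/2}\psi_i$. Order the points so that $\ell_i=\|\zeta_i\|_*^2$ is non-increasing. Clearly $\ell_i\le\kappa^2/a$.

Let $S_i=\sum_{j\le i}\psi_j\otimes\psi_j\preceq S$. By Ky Fan's principle, the eigenvalues of $S_i$ beyond the $m$th add up to at most $iw_m^2$. Hence
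\[
i\ell_i\le\sum_{j\le i}\ell_j\le\tr\big(S_i(aI+S_i)^{-1}\big)\le m+iw_m^2/a.
\]
Take $m=\lfloor\sqrt i\rfloor$, so that $\log(i+1)\le2\log(m+1)$. This gives
\[
\ell_i\log(i+1)\le i^{-1/2}\log(i+1)+2/C_1.
\]
We use this bound for $i\ge i_0$, where the universal index $i_0$ makes the first term at most $1/32$. For $i<i_0$, and for the term $t\ell_i$, we use $\ell_i\le\kappa^2/a$. For $C_1$ large we obtain
\begin{equation}\label{e:lev}
\ell_i\,\big(t+2\log(i+1)\big)\le1/8,\qquad i=1,\ldots,n.
\end{equation}

\paragraph{Random signs.}
Let $\eta_i$ be independent random signs. For fixed symmetric matrices $B$ and $M_i$,
\begin{equation}\label{e:tropp}
\bb E\tr\exp\Big(B+\sum_i\eta_iM_i\Big)\le\tr\exp\Big(B+\frac12\sum_iM_i^2\Big),
\end{equation}
by iterating \cite[Corollary 3.3 and Lemma 4.3]{tropp}. We work on the span of the $\zeta_i$, with the basis $(e_j)$ obtained from $\zeta_1,\zeta_2,\ldots$ by Gram-Schmidt. Define $Te_j=(t+2\log(j+1))e_j$, so that $\tr e^{-T}\le e^{-t}$.

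The vector $\zeta_i$ only involves $e_j$ with $j\le i$. By \eqref{e:lev}, $u_i=T^{1/2}\zeta_i$ therefore has $\|u_i\|_*^2\le1/8$. Thus $M_i=4u_i\otimes u_i$ satisfies $M_i^2/2\preceq u_i\otimes u_i$, and \eqref{e:tropp} gives
\[
\bb E\tr\exp\Big(4\sum_i\eta_iu_i\otimes u_i-\sum_iu_i\otimes u_i-T\Big)\le e^{-t}.
\]
So the exponent is negative definite with probability at least $1-e^{-t}$. Conjugating by $T^{-1/2}$ and using $\sum_i\zeta_i\otimes\zeta_i\preceq I$ gives $\sum_i\eta_i\zeta_i\otimes\zeta_i\preceq I/2$. Equivalently,
\begin{equation}\label{e:signs}
\sum_i\eta_ih(x_i)^2\le\tfrac12\big(a\|h\|_*^2+n\|h\|_n^2\big)\qquad\text{for all }h\in\bb H_*.
\end{equation}

\paragraph{Symmetrisation.}
Let $(x_i')$ be an independent copy of the design, and put $X(h)=\sum_ih(x_i)^2$ and $X'(h)=\sum_ih(x_i')^2$. Let $\mc B$ be the event that $n\|h\|^2>6X(h)+4a$ for some $h$ in a countable dense subset of the unit sphere of $\bb H_*$. For such an $h$, the variable $X'(h)$ has mean $n\|h\|^2>4a$ and variance at most $\kappa^2n\|h\|^2$. By Chebyshev's inequality, $X'(h)\ge n\|h\|^2/2$ with conditional probability at least $1-\kappa^2/a\ge1/2$. In that case $X'(h)>3X(h)+2a$, that is,
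\[
\sum_i\big(h(x_i')^2-h(x_i)^2\big)>a+\tfrac12\big(X(h)+X'(h)\big).
\]
Exchanging $x_i$ and $x_i'$ shows that inserting random signs on the left does not change the probability that this holds for some $h$. Applying \eqref{e:signs} to each sample bounds that probability by $2e^{-t}$. Hence $\bb P(\mc B)\le4e^{-t}$. \qed

\subsection{The evidence lower bound controls the risk}

Let $p_0=\mc N_I(\bs y-\bs f_0)$, $\Delta_\lambda(Q)=\log p_0-\ELBO_\lambda(Q)$ and $\hat\Gamma_\lambda=\log\det(I+K_\lambda)$. For Theorem~\ref{t:sparse} we use the following alternative to \eqref{e:reg}.
\begin{itemize}
\item[(S)] The cells are singletons and $\mc Q_\lambda=\mc Q_\lambda^{U_\lambda}$, where $U_\lambda$ depends on the data only through $\bs x$ and $\dim U_\lambda\le\pen(\lambda)$. In this case we set $A=1$ and $r=0$.
\end{itemize}

\begin{lemma}\label{l:main}
Assume \eqref{e:reg} or \textup{(S)}. For $t>0$ put
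\[
t_\lambda=\tfrac14\pen(\lambda)+H_\pi+t,\qquad D_\lambda(Q)=\Delta_\lambda(Q)+3t_\lambda+3b.
\]
With probability at least $\bb P(\mc A_\rho)-6e^{-t}$, the following holds for all $\lambda,\lambda_0\in\Lambda$, all $h_0\in\bb H_{\lambda_0}$ and all $Q$, where under \textup{(S)} we require $Q\in\mc Q_\lambda$. We have $D_\lambda(Q)\ge t_\lambda+b$, and
\begin{equation}\label{e:cert}
n\int\|f-f_0\|^2\,dQ(f)\le C\rho\,\big\{A(r+D_\lambda(Q))+E_0\big\},
\end{equation}
where $E_0=n\|h_0-f_0\|^2+n\|h_0-f_0\|_n^2+\|h_0\|_{\lambda_0}^2$.
\end{lemma}

The proof uses three standard devices. These are Markov's inequality for the square root of a likelihood ratio, as in \cite{barron}, the chain rule for $\hat\Gamma_\lambda$, as in \cite{srinivas}, and the Donsker-Varadhan inequality
\begin{equation}\label{e:dv}
\int g\,dQ\le\KL(Q\|P)+\log\int e^g\,dP.
\end{equation}

\begin{proof}
Choose a representative in each cell, and write $\bar\lambda$ for the representative of the cell of $\lambda$. We use at most six events per cell, each failing with probability at most $e^{-t_\lambda}$. The numbers $e^{-t_\lambda}$ sum to $e^{-t}$ over the cells. We work on the intersection of all these events with $\mc A_\rho$. Write $D=D_\lambda(Q)$. We may assume that $\KL(Q\|\Pi_\lambda)<\infty$.

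\medskip\noindent\textbf{Complexity of the prior.}
We show that
\begin{equation}\label{e:step1}
D\ge t_\lambda+b\qquad\text{and}\qquad\hat\Gamma_{\bar\lambda}\le CA(r+D).
\end{equation}
Let $\Sigma$ be positive definite, depend only on $\bs x$, and have eigenvalues $v_1\geq\cdots\geq v_n$. The Hellinger affinity of two normal laws satisfies
\[
\bb E\big[(\mc N_\Sigma(\bs y)/p_0)^{1/2}\,\big|\,\bs x\big]\le\prod_j\Big(\frac{2\sqrt{v_j}}{1+v_j}\Big)^{1/2}\le e^{-L_\Sigma/4},\qquad L_\Sigma=\sum_j\log_+(v_j/4).
\]
Hence, outside an event of probability $e^{-t_\lambda}$,
\begin{equation}\label{e:aff}
\log\big(p_0/\mc N_\Sigma(\bs y)\big)\ge L_\Sigma/2-2t_\lambda.
\end{equation}

Under \eqref{e:reg}, take $\Sigma=\Sigma_{\bar\lambda}+(2/n)I$. By \eqref{e:cell}, $\Sigma_\lambda\preceq\Sigma\preceq(1+4b/n)\Sigma_\lambda$, so $\mc N_{\Sigma_\lambda}\le e^{2b}\mc N_\Sigma$. Then \eqref{e:elbo} and \eqref{e:aff} give $D\ge t_\lambda+b+L_\Sigma/2$. Let $\nu_j$ be the ordered eigenvalues of $K_{\bar\lambda}$, with $\nu_j=0$ for $j>n$. By \eqref{e:A} with $h'=0$ and the min-max principle, $n\mu_j^{\bar\lambda}\le\rho(\nu_j+1)$. So $v_j\ge\nu_j\ge n\mu_j^{\bar\lambda}/(2\rho)$ whenever $n\mu_j^{\bar\lambda}\ge8\rho$. Therefore \eqref{e:reg} gives
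\[
\Gamma_{\bar\lambda}\le A(r+L_\Sigma)\le A(r+2D).
\]
By Lemma~\ref{l:det}, $\hat\Gamma_{\bar\lambda}\le\Gamma_{\bar\lambda}+t_\lambda$ outside an event of probability $e^{-t_\lambda}$. This proves \eqref{e:step1}.

Under (S), take $\Sigma=\sigma_\lambda^2I+K_\lambda^U$ with $U=U_\lambda$. By \eqref{e:titsias} and \eqref{e:aff},
\[
D\ge t_\lambda+b+L_\Sigma/2+\tr(K_\lambda-K_\lambda^U)/(2b).
\]
Concavity of $\log\det$ and the inequality $\log(1+x)\le2+\log_+(x/4)$ give
\[
\hat\Gamma_\lambda\le\log\det(I+K_\lambda^U)+\tr(K_\lambda-K_\lambda^U)\le2\dim U+L_\Sigma+\tr(K_\lambda-K_\lambda^U).
\]
Since $\dim U\le4t_\lambda$, we again obtain \eqref{e:step1}.

\medskip\noindent\textbf{Empirical error.}
We show that
\begin{equation}\label{e:step2}
F:=\frac n2\int\|f-f_0\|_n^2\,dQ+\KL(Q\|\Pi_\lambda)\le C(D+\hat\Gamma_{\bar\lambda}).
\end{equation}
By \eqref{e:dv}, $F$ is finite. Let $\bar{\bs f}=\int\bs f\,dQ$, $\bar K=K_{\bar\lambda}+I/n\succeq K_\lambda$ and $B=\bar K(I+\bar K)^{-1}$. Applying \eqref{e:dv} to linear functions of $\bs f$ gives $2\KL(Q\|\Pi_\lambda)\ge\bar{\bs f}^\T\bar K^{-1}\bar{\bs f}$. Hence
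\[
2F\ge|\bar{\bs f}-\bs f_0|^2+\bar{\bs f}^\T\bar K^{-1}\bar{\bs f}
=|B^{-1/2}(\bar{\bs f}-B\bs f_0)|^2+\bs f_0^\T(I-B)\bs f_0.
\]
Given $\bs x$, the expectation of $e^{\bs\varepsilon^\T B\bs\varepsilon/2}$ is $\det(I+\bar K)^{1/2}\le e^{(\hat\Gamma_{\bar\lambda}+1)/2}$. So each of the inequalities
\[
\bs\varepsilon^\T B\bs\varepsilon\le\hat\Gamma_{\bar\lambda}+1+2t_\lambda,\qquad
-\bs\varepsilon^\T(I-B)\bs f_0\le\sqrt{2t_\lambda}\,|(I-B)\bs f_0|
\]
fails with probability at most $e^{-t_\lambda}$. Write $\bar{\bs f}-\bs f_0=(\bar{\bs f}-B\bs f_0)-(I-B)\bs f_0$. The Cauchy-Schwarz inequality and $(I-B)^2\preceq I-B$ yield
\begin{equation}\label{e:cross}
\bs\varepsilon^\T(\bar{\bs f}-\bs f_0)\le C\sqrt{F(D+\hat\Gamma_{\bar\lambda})}.
\end{equation}

Expanding the definition of the ELBO gives
\[
\Delta_\lambda(Q)=\log\frac{\mc N_I(\bs\varepsilon)}{\mc N_{\sigma_\lambda^2I}(\bs\varepsilon)}
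+\frac1{\sigma_\lambda^2}\Big(\frac n2\int\|f-f_0\|_n^2\,dQ-\bs\varepsilon^\T(\bar{\bs f}-\bs f_0)\Big)+\KL(Q\|\Pi_\lambda).
\]
With $s^2=\sigma_{\bar\lambda}^2+1/n$, condition \eqref{e:cell} gives $\mc N_{\sigma_\lambda^2I}\le e^b\mc N_{s^2I}$. By Markov's inequality, $\mc N_{s^2I}(\bs\varepsilon)\le e^{t_\lambda}\mc N_I(\bs\varepsilon)$ outside an event of probability $e^{-t_\lambda}$. So the first term is at least $-t_\lambda-b\ge-D$. Together with $\Delta_\lambda(Q)\le D$ and \eqref{e:cross}, this gives
\[
F/b\le2D+C\sqrt{F(D+\hat\Gamma_{\bar\lambda})},
\]
and \eqref{e:step2} follows.

\medskip\noindent\textbf{Integrated variance.}
Let $V_i^\lambda(x)$ be the posterior variance of $f(x)$ under $\Pi_\lambda$, after observations with unit noise at $x_1,\ldots,x_i$. It decreases in $i$, and
\begin{equation}\label{e:var}
\begin{split}
V_n^\lambda(x)&=\sup\big\{h(x)^2:n\|h\|_n^2+\|h\|_\lambda^2\le1\big\}\\
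&=\min_{\bs c\in\bb R^n}\big\{\operatorname{Var}_{\Pi_\lambda}(f(x)-\bs c^\T\bs f)+|\bs c|^2\big\}.
\end{split}
\end{equation}
Write $V_i=V_i^{\bar\lambda}$. The chain rule gives $\hat\Gamma_{\bar\lambda}=\sum_i\log(1+V_{i-1}(x_i))$. Moreover,
\[
\bb E\Big[\frac1{1+V_{i-1}(x_i)}\,\Big|\,x_1,\ldots,x_{i-1}\Big]=1-\int\frac{V_{i-1}}{1+V_{i-1}}\,dG\le\exp\Big(-\int\frac{V_{i-1}}{1+V_{i-1}}\,dG\Big).
\]
Iterating and using $V_{i-1}\ge V_n$, we get
\[
\bb E\exp\Big(n\int\frac{V_n}{1+V_n}\,dG-\hat\Gamma_{\bar\lambda}\Big)\le1.
\]
On $\mc A_\rho$ the first formula in \eqref{e:var} gives $V_n\le\rho$. Hence $n\int V_n\,dG\le2\rho(\hat\Gamma_{\bar\lambda}+t_\lambda)$ outside an event of probability $e^{-t_\lambda}$.

The minimiser in \eqref{e:var} for $\bar\lambda$ has $|\bs c|^2\le V_n(x)$. Using it for $\lambda$, we obtain from \eqref{e:cell} that $V_n^\lambda\le V_n+n^{-2}(1+\sqrt n|\bs c|)^2\le3V_n+2/n$. Thus
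\begin{equation}\label{e:step3}
n\int V_n^\lambda\,dG\le C\rho(\hat\Gamma_{\bar\lambda}+D).
\end{equation}

\medskip\noindent\textbf{Passage to the $L^2$ norm.}
Let $P$ be the Gaussian law with $dP\propto e^{-n\|f-f_0\|_n^2/2}\,d\Pi_\lambda$, and let $\bar h\in\bb H_\lambda$ be its mean. Computing the normalising constant gives
\begin{equation}\label{e:F}
F=\KL(Q\|P)+\tfrac12\big(\hat\Gamma_\lambda+n\|\bar h-f_0\|_n^2+\|\bar h\|_\lambda^2\big).
\end{equation}
The squared RKHS norm of $P$ is $n\|h\|_n^2+\|h\|_\lambda^2$. By \eqref{e:A}, its covariance operator on $L^2(G)$ has norm at most $\rho/n$. The trace of this operator is $\int V_n^\lambda\,dG$. Apply \eqref{e:dv} to $n\|f-\bar h\|^2/(4\rho)$, using $-\log(1-x)\le2x$ on $[0,1/2]$. This gives
\[
n\int\|f-\bar h\|^2\,dQ\le4\rho\,\KL(Q\|P)+2n\int V_n^\lambda\,dG\le4\rho F+2n\int V_n^\lambda\,dG.
\]
Also $n\|\bar h-h_0\|^2\le\rho(4F+2E_0)$, by \eqref{e:A} and \eqref{e:F}, and $n\|h_0-f_0\|^2\le E_0$. The triangle inequality, together with \eqref{e:step1}, \eqref{e:step2} and \eqref{e:step3}, now gives \eqref{e:cert}.
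\end{proof}

\subsection{Proof of Theorems~\ref{t:hb} and~\ref{t:vb}}\label{a:main}

Put $Z_\lambda=\log(p_0/\mc N_{\Sigma_\lambda}(\bs y))$. By \eqref{e:elbo}, $Z_\lambda\le\Delta_\lambda(Q^\circ)$ for the non-random law $dQ^\circ\propto e^{-n\|f-f_0\|^2/2}\,d\Pi_\lambda$. Using the identity stated below \eqref{e:R},
\[
\bb EZ_\lambda\le\frac n2\big(\sigma_\lambda^{-2}-1+\log\sigma_\lambda^2\big)+b\Big(\frac n2\int\|f-f_0\|^2\,dQ^\circ+\KL(Q^\circ\|\Pi_\lambda)\Big)\le C\mc R_\lambda.
\]
Since $\bb Ee^{-Z_\lambda}=1$, the negative part of $Z_\lambda$ has expectation at most $1$. For a given $\lambda_0$, let $h_0$ be the minimiser in \eqref{e:R}. Then
\begin{equation}\label{e:moments}
\bb E(Z_{\lambda_0})_++\bb EE_0\le C\mc R_{\lambda_0},\qquad
\bb E\Big(\inf_{Q\in\mc Q_{\lambda_0}}\Delta_{\lambda_0}(Q)\Big)_+\le C\mc R_{\lambda_0}+\mc K_{\lambda_0}.
\end{equation}
Below, $\lambda_0$ attains the infimum in $\mc O_0$ or $\mc O$ up to a factor $2$. We use Lemma~\ref{l:main} with $t=\log(12/\delta)$, and Markov's inequality at level $\delta/2$ for the relevant variables in \eqref{e:moments}.

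\paragraph{The hierarchical posterior.}
Let $\Delta(Q)$ be defined like $\Delta_\lambda(Q)$, with $\Pi$ in place of $\Pi_\lambda$. Given $Q\ll\Pi$, draw $f$ from $Q$ and then $\lambda$ from its prior conditional distribution given $f$. Write the joint law as $q(\lambda)\,dQ_\lambda(f)$. The chain rule gives
\[
\KL(Q\|\Pi)=\sum_\lambda q(\lambda)\KL(Q_\lambda\|\Pi_\lambda)+\KL(q\|\pi).
\]
The divergence of $q$ from the probability mass function $\pi^{1/4}e^{-H_\pi}$ is non-negative, so $\KL(q\|\pi)\ge\frac34\sum_\lambda q(\lambda)\pen(\lambda)-H_\pi$. Hence $\sum_\lambda q(\lambda)D_\lambda(Q_\lambda)\le\Delta(Q)+4H_\pi+3(t+b)$. Averaging \eqref{e:cert} over $q$ yields
\begin{equation}\label{e:mix}
n\int\|f-f_0\|^2\,dQ\le C\rho\big\{A\big(r+\Delta(Q)+4H_\pi+3(t+b)\big)+E_0\big\}.
\end{equation}
The evidence of $\Pi$ is at least $\pi(\lambda_0)$ times that of $\Pi_{\lambda_0}$. So
\[
\Delta(Q)\le Z_{\lambda_0}+\pen(\lambda_0)+\KL(Q\|\Pi\post),
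\]
which gives the first claim of Theorem~\ref{t:hb}. For the second, take for $Q$ the posterior conditioned on $\{\|f-f_0\|>\eps\}$. Its divergence from the posterior is $-\log\Pi(\|f-f_0\|>\eps\,|\bs x,\bs y)$.

\paragraph{The variational posterior.}
By \eqref{e:select},
\[
D_{\hat\lambda}(\hat Q)\le\inf_{Q\in\mc Q_{\lambda_0}}\Delta_{\lambda_0}(Q)+\pen(\lambda_0)+1+3(H_\pi+t+b)\le C\mc O/\delta.
\]
Now \eqref{e:main} follows from \eqref{e:cert} and $\pen(\hat\lambda)\le4D_{\hat\lambda}(\hat Q)$. This argument is equally valid under (S). Finally, the projection of the hierarchical posterior minimises $\Delta$ over $\bigcup_\lambda\mc Q_\lambda$, and $\Delta(Q)\le\Delta_{\lambda_0}(Q)+\pen(\lambda_0)$ for all $Q$. So the last claim of Theorem~\ref{t:vb} follows from \eqref{e:mix}. \qed

\subsection{Proof of Theorem~\ref{t:sparse}}

Give the hyperparameter $(\lambda,m)$ the mass $\pi(\lambda)(1-e^{-1})e^{-m}$. Then (S) holds, and $H_\pi$ increases by at most $2$. Let $N=\sum_j(1\wedge n\mu_j^\lambda)\le2\Gamma_\lambda$ and $m=2\lfloor N\rfloor+2\le4\mc R_\lambda$. For $j>m/2$ we have $n\mu_j^\lambda<1$, so $n\sum_{j>m/2}\mu_j^\lambda\le N\le m$. Lemma~\ref{l:gap} gives $\mc K_{\lambda,m}\le C\mc R_\lambda$. Hence the enlarged family has $\mc O\le C\mc O_0$. The result follows from \eqref{e:rho} and \eqref{e:main}, which was proved under (S) in Section~\ref{a:main}. \qed

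\subsection{Proof of Theorem~\ref{t:sharp}}

\paragraph{Part (i).}
The widths decrease, and $\log(i+1)\le2\log(\lfloor\sqrt i\rfloor+1)$. So there is $1\le m\le\sqrt n$ with $w_m^2\log(m+1)\ge\omega_n^2/2$. We use the classical maximal volume construction. Choose $z_0,\ldots,z_m$ such that $\det(k_*(z_i,z_j))$ is at least half of its supremum, which is finite and positive. Replacing $z_j$ by an arbitrary point shows that the squared distance from $k_*(z_j,\cdot)$ to the span of the other $m$ functions is at least $w_m^2/2$. Normalising the orthogonal components gives functions $g_j$ with
\[
\|g_j\|_*=1,\qquad g_j(z_i)=0\quad(i\ne j),\qquad g_j(z_j)^2\ge w_m^2/2.
\]

Let $G$ put mass $p=\log(m+1)/(4n)$ on each of $z_1,\ldots,z_m$ and the remaining mass on $z_0$. Note that $mp\le1/4$. The number $Y$ of unobserved points among $z_1,\ldots,z_m$ satisfies
\[
\bb EY\ge me^{-2np}\ge2^{-1/2},\qquad\bb EY^2\le\bb EY+(\bb EY)^2.
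\]
Hence $\bb P(Y>0)\ge\sqrt2-1$. By Markov's inequality, $z_0$ is observed fewer than $n/4$ times with probability at most $1/3$. So with probability at least $\sqrt2-4/3>1/13$ we have both $Y>0$ and
\[
u:=|\bs g_0|^2\ge nw_m^2/8\ge\omega_n^2/16\ge4.
\]
We work on this event.

Take $f_0=ag_0$ and $k_j(x,x')=\psi_j(x)\psi_j(x')$, where $\psi_0=g_0/4$ and $\psi_j=(g_0+g_j)/2$ for $j\ge1$. As $\|\psi_j\|_*\le1$, the kernel $k_*$ is an envelope. Let $a\to\infty$ with everything else fixed. The prior $k_0$ shows that $\mc O_0\le16a^2+O(1)$. Moreover,
\[
-2a^{-2}\log\mc N_{I+K_j}(\bs y)\to\min_c\big\{|\bs g_0-c\bs\psi_j|^2+c^2\big\}=\frac{u}{1+u/s_j},
\]
where $s_0=16$ and $s_j=4+|\bs g_j|^2$ for $j\ge1$. The limit is smallest exactly at the $j\geq1$ for which $z_j$ is unobserved. So empirical Bayes eventually selects such a $j$. The same is true of the sparse procedure, because one feature gives the exact posterior and zero features give the larger limit $u$.

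For such a $j$, the posterior mean divided by $a$ tends to $c\psi_j$, with $c=2u/(4+u)\ge1$. Since $f_0(z_j)=0$, the point $z_j$ alone gives
\[
n\int\|f-f_0\|^2\,d\hat Q\ge(1-o(1))\,np\,a^2w_m^2/8\ge(1-o(1))\,a^2\omega_n^2/64.
\]
Taking $a$ large enough proves the claim.

\paragraph{Part (ii).}
We have $k_2(x,x)\le2\sqrt J/n$. So the envelope $k_1+k_2$ has bounded $\kappa$ and $\omega_n^2\le2\sqrt J\log(n+1)/n\to0$. Also $\mc R_1=1+\log(1+n)$. Theorem~\ref{t:sparse} gives the first claim.

In the notation of Section~\ref{a:main}, $Z_1=\frac12\log(1+n)+O_{\bb P}(1)$. Since $\log(1+x)-x/(1+x)\le x^2/2$,
\[
\bb EZ_2\le\tfrac14\bb E\tr K_2^2\le J/n+\tfrac14.
\]
Together with $\bb Ee^{-Z_2}=1$ this gives $Z_2=O_{\bb P}(1)$. Hence $\bb P(\hat\lambda=2)\to1$, and the posterior probability of $\lambda=2$ tends to one in probability. For $B=\{\|f\|^2\le\sqrt J/(2n)\}$, Bayes' rule gives
\[
\bb E\big[e^{-Z_2}\Pi_2(B|\bs x,\bs y)\big]=\Pi_2(B)=\bb P(\chi_J^2\le J/2)\to0.
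\]
Thus $\Pi_2(B|\bs x,\bs y)\to0$ in probability. For large $n$ the set $B$ contains the ball in the statement. \qed

\subsection{Proof of Proposition~\ref{p:old}}

A standard normal variable exceeds $z\geq0$ in absolute value with probability at least $e^{-z^2}/4$. So \eqref{e:old1} forces $\operatorname{Var}_{\Pi_\lambda}f^{>J}(x)\le2/n$ for all $x$ and $\lambda$, once $n$ is large. Equivalently, $\|h^{>J}\|_\infty^2\le2\|h\|_\lambda^2/n$ on $\bb H_\lambda$.

Further, $M:=\sup_x\sum_{j\le J}\varphi_j(x)^2\le C_\varphi^2n/\log^2n$. By the matrix Chernoff bound \cite[Theorem 1.1]{tropp}, we have $\|g\|^2\le2\|g\|_n^2$ on the span of $\varphi_1,\ldots,\varphi_J$ with probability at least $1-Je^{-n/(8M)}\to1$. On this event $g=h-h'$ satisfies
\[
\|g\|\le\sqrt2\|g\|_n+(1+\sqrt2)\|g^{>J}\|_\infty,\qquad\|g\|_\infty\le\sqrt M\|g\|+\|g^{>J}\|_\infty.
\]
This gives \eqref{e:A} with a constant $\rho$.

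For the second claim fix $\lambda$, with $\Gamma_\lambda>0$, and drop it from the notation. Put $\eta=1/(8c_0)$, $u=\eta n/(8e\rho)$ and
\[
\Gamma(u)=\sum_j\log(1+u\mu_j),\qquad N=\sum_j\frac{u\mu_j}{1+u\mu_j},\qquad\eps^2=\frac{2N}u.
\]
Then $\eps^2\le2J/u+4/n\to0$, so \eqref{e:old2} applies. The Chernoff bound gives
\[
-\log\Pi(\|f\|\le\eps/2)\ge\Gamma(u)/2-N/4\ge\Gamma(u)/4.
\]
The law $dP\propto e^{-u\|f\|^2/2}\,d\Pi$ has $\KL(P\|\Pi)=(\Gamma(u)-N)/2$, and $P(\|f\|\le\eps)\ge1/2$ by Markov's inequality. The data processing inequality gives $-\log\Pi(\|f\|\le\eps)\le\Gamma(u)-N+2$. Hence \eqref{e:old2} implies $\Gamma(u)\le4c_0(\Gamma(u)-N+2)$. For $x\geq0$,
\[
\log(1+x)-\frac x{1+x}\le\frac x{1+x}\log(1+x)\le\eta\log(1+x)+\log_+(ex/\eta).
\]
Therefore $\Gamma(u)\le8c_0\big(2+\sum_j\log_+(n\mu_j/(8\rho))\big)$. By concavity $\Gamma(n)\le(n/u)\Gamma(u)$, which proves \eqref{e:reg}. \qed

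\section{Proofs for the examples}

In both examples $\mu_j^\lambda\asymp j^{-1-2\alpha/d}$ uniformly, with $\alpha$ in a compact subset of $(0,\infty)$. Comparison with an integral gives $\Gamma_\lambda\lesssim n^{d/(d+2\alpha)}$. Also, at least $(cn/\rho)^{d/(d+2\alpha)}-1$ eigenvalues satisfy $n\mu_j^\lambda\ge8e\rho$, for some $c>0$. So \eqref{e:reg} holds with $r=1$ and $A\lesssim\rho$.

It is then enough to find an envelope with $\sup_n\omega_n<\infty$ and to show that $\mc O\lesssim n^{d/(d+2\beta)}$. Indeed, \eqref{e:rho}, \eqref{e:main} and Markov's inequality then give, for every $\delta$,
\[
\bb E\,\hat Q\big(\|f-f_0\|\ge M_nn^{-\beta/(d+2\beta)}\big)\le2\delta+C_\delta M_n^{-2}.
\]
For the hierarchical posterior we use Theorem~\ref{t:hb} in the same way.

\subsection{Proof of Corollary~\ref{c:poly}}

A multiple of $\sum_jj^{-1-2\beta^-/d}\varphi_j(x)\varphi_j(x')$ is an envelope. Summing \eqref{e:christoffel} over dyadic blocks shows that it is bounded and has $w_m^2\lesssim m^{-2(\beta^--\gamma)/d}$.

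Take a grid point $\alpha\in[\beta-1/\log n,\beta]$. Then $m=\lceil n^{d/(d+2\alpha)}\rceil\asymp n^{d/(d+2\beta)}$. The projection $h$ of $f_0$ onto $\varphi_1,\ldots,\varphi_m$ satisfies $n\|h-f_0\|^2\le L^2nm^{-2\beta/d}\lesssim m$ and $\|h\|_\alpha^2\lesssim m$. So $\mc R_\alpha\lesssim m$. Also $n\sum_{j>m/2}\mu_j^\alpha\lesssim m$, so $\mc K_\alpha\lesssim m$ by Lemma~\ref{l:gap}. Finally, $\pen(\alpha)+H_\pi\lesssim\log\log n$. This proves the upper bound.

For the converse, partition the cube into slabs $B_l$, $l\ge0$, with $G(B_l)=c2^{-2\gamma l/d}$. Identify each slab, as a measure space, with an interval, and take its Walsh basis $(\chi_{l,i})_{i\ge1}$. These functions have modulus $G(B_l)^{-1/2}$ on $B_l$. The first $2^l$ of them span the step functions on a partition of $B_l$ into $2^l$ parts of equal mass. Give $\chi_{l,i}$ the index $2(2^l+i-1)$ for $i\le2^l$, and give $\chi_{l,2^l+i}$ the index $2^{l+1}(2i-1)-1$ for $i\ge1$. This is a bijection onto $\bb N$, and all indices at level $l$ are at least $2^l$. Hence $\|\varphi_j\|_\infty\lesssim j^{\gamma/d}$.

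Let $l$ be minimal with $2^l\ge2nG(B_l)$, so that $2^l\asymp n^{d/(d+2\gamma)}$. Let $f_0$ vanish outside $B_l$ and equal $\pm a$ on its $2^l$ parts, with independent random signs. Choose $a$ so that $\|f_0\|=L2^{-\beta(l+2)/d}$, which ensures $f_0\in\mc S^\beta(L)$. Each part contains no design point with probability at least $1/2$. For any estimator $\hat f$, possibly randomised, the average of $\hat f$ over a part therefore fails to have the correct sign with probability at least $1/4$. With probability at least $1/8$ this happens on at least one eighth of the parts, and then
\[
\|\hat f-f_0\|^2\ge\|f_0\|^2/8\gtrsim n^{-2\beta/(d+2\gamma)}.
\]
For $\beta<\gamma$ this is polynomially larger than $n^{-2\beta/(d+2\beta)}$. A draw from $\hat Q$ is a randomised estimator, so the claim follows. \qed

\subsection{Proof of Corollary~\ref{c:matern}}

The kernel is Lipschitz in $(\alpha,a,\tau)$ for the supremum norm. So the box splits into $O(n^7)$ sets satisfying \eqref{e:cell}. We include $m$ in $\lambda$, and give the cells with a given $m$ equal masses proportional to $e^{-m}$. Then $\pen(\lambda)=m+c_n$ with $0\le c_n\lesssim\log n$, and $H_\pi\lesssim\log n$. The class $\mc Q_\lambda$ is the union of the inducing point classes over all locations.

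Let $\alpha^-$ be the smallest value of $\alpha$. Comparing spectral densities shows that a multiple of $k_{\alpha^-,1,1}$ is an envelope. This kernel is H\"older continuous. So inducing points on a grid show that $w_m$ decays polynomially.

\paragraph{Eigenvalues.}
Put $s=\alpha+d/2$. The space $\bb H_\lambda$ is the restriction of $H^s(\bb R^d)$ to the cube, with uniformly equivalent norms. Multiply an element of the unit ball by a fixed smooth cutoff, and truncate its Fourier series on a larger cube. With $j$ terms the Lebesgue $L^2$ error is $O(j^{-s/d})$. The constant is uniform in $s$, by interpolation between integer orders. As the density of $G$ is bounded, say by $\bar g$, we get $\mu_j^\lambda\lesssim j^{-2s/d}$.

For the lower bound, split the cube into $N^d$ equal subcubes. At least $N^d/(2\bar g)$ of them have mass at least $N^{-d}/2$. Keep a fraction $3^{-d}$ of these, such that their threefold dilates have disjoint interiors. On each dilate place a rescaled copy of a fixed smooth bump that equals $1$ on the subcube. A linear combination $h$ with coefficient vector $\bs c$ has $\|h\|^2\ge N^{-d}|\bs c|^2/2$. By interpolation between integer orders, $\|h\|_{H^s}^2\lesssim N^{2s-d}|\bs c|^2$. The min-max principle gives $\mu_j^\lambda\gtrsim j^{-2s/d}$.

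\paragraph{The oracle.}
Take $\alpha=\beta$, $\sigma^2=1$, $N=\lceil n^{1/(d+2\beta)}\rceil$ and $m=N^d$. Truncating the Fourier transform of $f_0$ at frequency $N$ gives $h$ with $\|h-f_0\|^2\lesssim N^{-2\beta}$ and $\|h\|_\lambda^2\lesssim N^d$. So $\mc R_\lambda\lesssim m$.

Let $U$ correspond to the regular grid of $m$ points. We use the sampling inequalities of \cite{arcangeli}. If $s>d/2$ and $g\in H^s([0,1]^d)$ vanishes on a set with sufficiently small fill distance $\vartheta$, then $\|g\|_{L^2}\lesssim\vartheta^s\|g\|_{H^s}$ and $\|g\|_\infty\lesssim\vartheta^{s-d/2}\|g\|_{H^s}$. Every $g\in\bb H_\lambda$ orthogonal to $U$ vanishes on the grid. Hence
\[
n\|g\|^2\lesssim\|g\|_\lambda^2,\qquad\|g\|_\infty^2\lesssim N^{-2\beta}\|g\|_\lambda^2.
\]
The first bound gives $n\|h_0-P_Uh_0\|^2\lesssim\mc R_\lambda$ for the minimiser $h_0$ in \eqref{e:R}. The second gives $\tr(K_\lambda-K_\lambda^U)\lesssim nN^{-2\beta}\le m$. By Lemma~\ref{l:gap}, $\mc O\lesssim m$. The bound on $\hat m$ is the second part of \eqref{e:main}. \qed

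\section{Technical lemmas}\label{a:tech}

The first lemma is a consequence of the classical expansion of a Fredholm determinant.

\begin{lemma}\label{l:det}
We have $\bb E\det(I+K_\lambda)\le e^{\Gamma_\lambda}$. In particular $\bb E\hat\Gamma_\lambda\le\Gamma_\lambda$.
\end{lemma}

\begin{proof}
The determinant is the sum of all principal minors of $K_\lambda$. By the Cauchy-Binet formula and orthonormality of the eigenfunctions, a principal minor of order $l$ has expectation $l!\,e_l$, where $e_l$ is the $l$th elementary symmetric function of the $\mu_j^\lambda$. Thus the expectation equals $\sum_l\binom nll!\,e_l\le\sum_ln^le_l=\prod_j(1+n\mu_j^\lambda)$. The second claim follows from Jensen's inequality.
\end{proof}

The second is a variant of bounds in \cite{burt,nsz}.

\begin{lemma}\label{l:gap}
Suppose $\mc Q_\lambda\supset\mc Q_\lambda^U$, where $U$ depends on the data only through $\bs x$. Let $h_0$ be the minimiser in \eqref{e:R}. Then
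\[
\mc K_\lambda\le C\big(\mc R_\lambda+n\,\bb E\|h_0-P_Uh_0\|_n^2+\bb E\tr(K_\lambda-K_\lambda^U)\big).
\]
For $m\ge1$ population or sample spectral features, and $\mc T=n\sum_{j>m/2}\mu_j^\lambda$, we have
\[
\mc K_\lambda\le C\big((1+\mc T/m)\mc R_\lambda+\mc T\big).
\]
\end{lemma}

\begin{proof}
Let $\Sigma=\sigma_\lambda^2I+K_\lambda^U$. Since $\bb EZ_\lambda\ge0$, \eqref{e:elbo} and \eqref{e:titsias} give
\[
2\mc K_\lambda\le\bb E\big[\bs f_0^\T\Sigma^{-1}\bs f_0+\tr\Sigma^{-1}-n+\log\det\Sigma+b\tr(K_\lambda-K_\lambda^U)\big].
\]
The first term equals $\min_{h\in U}\{n\|h-f_0\|_n^2/\sigma_\lambda^2+\|h\|_\lambda^2\}$, and we insert $h=P_Uh_0$. The next three terms add up to at most $n(\sigma_\lambda^{-2}-1+\log\sigma_\lambda^2)+b\hat\Gamma_\lambda$. Lemma~\ref{l:det} now gives the first bound.

For population features, the expected trace is $n\sum_{j>m}\mu_j^\lambda\le\mc T$. Also
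\[
n\,\bb E\|h_0-P_Uh_0\|_n^2\le n\mu_{m+1}^\lambda\|h_0\|_\lambda^2\le(2\mc T/m)\mc R_\lambda.
\]
For sample features, let $\nu_j$ be the ordered eigenvalues of $K_\lambda$. The trace is $\sum_{j>m}\nu_j$, and $n\|h_0-P_Uh_0\|_n^2\le\nu_{m+1}\|h_0\|_\lambda^2$. Ky Fan's principle, applied with the first $\lfloor m/2\rfloor$ population features, gives $\bb E\sum_{j>m/2}\nu_j\le\mc T$. Hence $\bb E\nu_{m+1}\le2\mc T/m$, and the same two bounds hold.
\end{proof}

\end{document}
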